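# Spending Can Be Approximated: Constant-Factor Market Clearing in PPAD-Complete Fisher Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computing an equilibrium of a Fisher market with additively separable, piecewise-linear and concave (PLC) utilities is PPAD-complete, even if demand may miss supply by a small constant $\epsilon$. We give polynomial-time approximation algorithms for these markets in which every buyer receives an *exactly* optimal bundle.

If all slopes lie in $[1,\alpha]$, as in the original hard instances of Chen and Teng, we clear every good to within any $\epsilon>(\alpha-1)/(\alpha+1)$. We show that this is optimal up to a constant factor as $\alpha\to1$. For arbitrary slopes, one linear program achieves a constant $\epsilon<1$ whenever the degrees and the numbers of pieces are bounded. With no restriction on slopes or degrees, we find prices at which no good is over-demanded and almost half of the total value is sold. Whether some constant $\epsilon<1$ is achievable in every such market remains open.

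## 1 Introduction

### 1.1 Approximate Market Equilibria: Hardness vs Algorithms

In Fisher's model, $n$ buyers with fixed budgets compete for $m$ divisible goods, each in unit supply. A price vector is an *$\epsilon$-approximate equilibrium* if every buyer can be given a utility-maximizing bundle so that the demand for every good lies in $[1-\epsilon,1+\epsilon]$. The case $\epsilon=0$ is exact equilibrium. The case $\epsilon=1$ is trivial, since one can make everything very expensive. A constant $\epsilon<1$ means that the market clears up to a constant factor.

The central test case is the class of additively separable PLC utilities, the simplest model of decreasing marginal utility. Knowledge about this class has grown almost entirely in one direction.

- On the negative side, Chen and Teng [1] and Vazirani and Yannakakis [2] proved PPAD-completeness for inverse-polynomial $\epsilon$. In the markets of [1], all slopes lie between 1 and 81, and each buyer wants at most 43 goods. Deligkas, Fearnley, Hollender and Melissourgos proved hardness for every $\epsilon<1/11$ [3], and then for every $\epsilon<1/9$ [4].

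- On the positive side, equilibria can be computed or approximated for linear and homogeneous utilities [5, 6], under weak gross substitutability [7], and for a constant number of goods or buyers [8]. For PLC utilities, Garg, Tao and Végh [9] clear the market exactly, but guarantee each buyer only half of her optimal utility.

We know of no published algorithm that keeps the bundles optimal and achieves any $\epsilon<1$ on a PPAD-hard class of these markets. In particular, it was consistent with the literature that the markets of [1] are hard for every nontrivial $\epsilon$.

### 1.2 Our Results

We show that they are not. Call a market *$\alpha$-bounded* if all slopes of its nonzero utility functions lie in $[1,\alpha]$.

1. In $\alpha$-bounded markets, every $\epsilon>(\alpha-1)/(\alpha+1)$ is achievable in polynomial time (Theorem 1). The instances of [1] are 162-bounded once their supplies are scaled to one, so they admit a constant-factor approximation.

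2. For every $\alpha>1$, the problem is PPAD-hard for $\epsilon=\min\{\alpha-1,1/10\}/1000$ (Theorem 2). Hence the best achievable error is $\Theta(\alpha-1)$ as the market approaches a linear one.

3. Suppose the slopes are arbitrary, each buyer wants $O(1)$ goods with $O(1)$ pieces each, and each good is wanted by at most $d$ buyers. Then one linear program clears every good within a factor $O(\log 2d)$ (Theorem 3). This covers the instances of [1] and [3]. For bounded $d$ it gives a constant $\epsilon<1$.

4. With no restriction on slopes, pieces or degrees, we find prices at which no good is over-demanded and the goods sold make up almost half of the total value (Theorem 4).

The last guarantee bounds over-demand good by good, in the spirit of the one-sided notion of Chen, Paparas and Yannakakis [10]. It bounds under-demand only in aggregate.

We do not settle the two-sided problem for unrestricted markets. Theorems 1 and 3 do show what a hardness proof for all $\epsilon<1$ must look like unless PPAD $\subseteq$ FP. As $\epsilon\to1$, its slope ratios must grow without bound, and so must its degrees or its numbers of pieces.

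### 1.3 Sketch of the Proof

Excess demand is the gradient of a potential in linear and homogeneous Fisher markets [11, 12], but not in ours. For a constant-factor guarantee, it is enough that some potential has a gradient *within a constant factor* of demand. We construct two such potentials.

The first is the sum of the buyers' optimal utilities plus a multiple of $\sum_j\ln p_j$. In logarithmic prices, its gradient counts each unit sold with a weight between 1 and $\alpha$. It is not convex, so we descend to a stationary point by a sequence of linear programs. These keep the buyers' ties exact.

For the second, we replace each buyer by several bidders. Each bidder offers the buyer's whole budget for one fixed level of utility. At the dual prices of the resulting packing program, only the affordable levels are served. Their total demand is sandwiched between two multiples of the true demand.

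For Theorem 4 we draw each budget uniformly between zero and twice its value. Average demand is then monotone in prices; this is Hildenbrand's law of demand [13]. Our discrete version of it is the comparison argument familiar from stable lotteries [14], and random incomes are also used in [15, 16]. The additional step is to pass from this lottery to optimal bundles at the true budgets.

## 2 Preliminaries

### 2.1 Markets with Additively Separable PLC Utilities

Buyer $i$ has a budget $w_i>0$ and a utility $u_i(\mathbf a)=\sum_j r_{i,j}(a_j)$. Each $r_{i,j}$ is piecewise linear, concave and nondecreasing, with $r_{i,j}(0)=0$. All data are rational, and $W=\sum_iw_i$.

A *piece* $\sigma$ is a maximal linear segment of some $r_{i,j}$ with positive slope $s_\sigma$. Its length is $\ell_\sigma\in(0,\infty]$. Buyer $i$ *wants* good $j$ if $r_{i,j}\ne0$. As in [1–4], every buyer has at least one piece of infinite length. We assume that every good is wanted by someone, since other goods can be given away at price zero.

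**Definition 1.** *A vector $\mathbf p\in\mathbb R^m_+$ is an $\epsilon$-approximate equilibrium if there are bundles $\mathbf a_i$, each maximizing $u_i$ subject to $\mathbf p\cdot\mathbf a_i\le w_i$, with $|\sum_ia_{i,j}-1|\le\epsilon$ for all $j$.*

The optimal bundles of a buyer form a polyhedron. So, given such a $\mathbf p$, suitable bundles can be found by linear programming.

A market is *$\alpha$-bounded* if every slope of every nonzero $r_{i,j}$, including the last one, lies in $[1,\alpha]$. It is *$(k,s,d)$-sparse* if each buyer wants at most $k$ goods, each $r_{i,j}$ has at most $s$ pieces, and each good is wanted by at most $d$ buyers.

### 2.2 Cheapest Bundles

Let $v_i(\mathbf p)$ be the optimal utility of buyer $i$, and let
$$e_i(\mathbf p,v)=\min\{\mathbf p\cdot\mathbf x:u_i(\mathbf x)\ge v\}.$$
We call a minimizer a *cheapest bundle* for level $v$.

The *rate* of a piece $\sigma$ of good $j$ is $p_j/s_\sigma$. Cheapest and optimal bundles are obtained greedily, by buying pieces in increasing order of rate. A bundle is *$\beta$-supported* if it contains all pieces of rate below $\beta$ and otherwise uses only pieces of rate $\beta$. Equivalently, it maximizes $\beta u_i(\mathbf x)-\mathbf p\cdot\mathbf x$.

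**Lemma 1.** *Let $\mathbf p>\mathbf 0$ and $v>0$.*

(a) *Some $\beta>0$ supports a cheapest bundle for level $v$, and any such $\beta$ supports all of them. Moreover, $\beta(u_i(\mathbf y)-v)\le\mathbf p\cdot\mathbf y-e_i(\mathbf p,v)$ for every bundle $\mathbf y$.*

(b) *A cheapest bundle can be turned into an optimal bundle for any given budget either by only adding wanted goods or by only removing goods.*

(c) *The function $e_i(\cdot,v)$ is concave, nondecreasing and homogeneous. Its supergradients are the cheapest bundles, and its hypograph has a linear description of polynomial size with auxiliary variables.*

(d) *If $\mathbf q\ge\mathbf p$, then $e_i(\mathbf q,v)-e_i(\mathbf p,v)$ is nonnegative and nondecreasing in $v$.*

*Proof.* For (a), let $\beta$ be the rate of the last piece that the greedy rule touches. All cheapest bundles have the same utility and cost, so if one maximizes $\beta u_i(\mathbf x)-\mathbf p\cdot\mathbf x$, then all do. The inequality restates this maximality. For (b), continue or undo the greedy rule. Part (c) is linear programming duality.

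For (d), let $\mathbf h(\mathbf p,v)$ be the greedy bundle under a fixed tie-breaking rule. It is nondecreasing in $v$, and by (c),
$$e_i(\mathbf q,v)-e_i(\mathbf p,v)=\int_0^1(\mathbf q-\mathbf p)\cdot\mathbf h\big(\mathbf p+t(\mathbf q-\mathbf p),v\big)\,dt.\qquad\square$$

We can now state our results.

**Theorem 1 (Main).** *Given an $\alpha$-bounded market and $\tau\in(0,1)$, one can compute an $\epsilon$-approximate equilibrium with $\epsilon=\frac{\alpha-1}{\alpha+1}+2\tau$, in time polynomial in the input size and $1/\tau$.*

**Theorem 2.** *For every rational $\alpha>1$, it is PPAD-hard to compute an $\epsilon$-approximate equilibrium of an $\alpha$-bounded market for $\epsilon=\min\{\alpha-1,1/10\}/1000$.*

**Theorem 3.** *Let $N=(s+1)^k\big(1+k(\lfloor\log_2kd\rfloor+2)\big)$. Given a $(k,s,d)$-sparse market, one can compute an $\epsilon$-approximate equilibrium with $\epsilon=1-\frac{2}{3N+1}$, in time polynomial in the input size and $N$.*

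**Theorem 4.** *Given any market and $\tau\in(0,1)$, one can compute prices $\mathbf p>\mathbf 0$ and optimal bundles $\mathbf a_i$ with*
$$\sum_ia_{i,j}\le1\ \text{ for all }j\qquad\text{and}\qquad\sum_jp_j\le(2+\tau)W,$$
*in time polynomial in the input size and $1/\tau$.*

In Theorem 4 the buyers spend exactly $W$. So the goods sold account for at least a $1/(2+\tau)$ fraction of the total value.

## 3 A Descent Algorithm for Bounded Markets

In this section we prove Theorem 1. Scale the money so that $\min_iw_i=1$, and put $\theta=2\alpha/(\alpha+1)\in[1,2)$.

We use the following consequence of $\alpha$-boundedness. If buyer $i$ has a $\beta$-supported bundle $\mathbf x$ at prices $\mathbf p$, then
$$p_j\ge\beta\ \text{ for every good she wants},\qquad p_j\le\alpha\beta\ \text{ whenever }x_j>0.\tag{1}$$
The first inequality holds because her last piece for good $j$ is infinite and has slope at least 1. The second holds because no slope exceeds $\alpha$.

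### 3.1 Setting up the Potential

For $\mathbf p>\mathbf 0$, let
$$\Phi(\mathbf p)=\sum_iv_i(\mathbf p)+\theta\sum_j\ln p_j.$$
The initial prices are $\mathbf p^0=(\alpha W,\dots,\alpha W)$. Put $V=2+4m\lceil\log_2(4m\alpha W)\rceil$.

**Lemma 2.** *If $\Phi(\mathbf p)\le\Phi(\mathbf p^0)$, then $\sum_iv_i(\mathbf p)\le V$ and $\Phi(\mathbf p^0)-\Phi(\mathbf p)\le V/2$. Moreover, every $|\ln p_j|$ is polynomially bounded.*

*Proof.* We have $\sum_iv_i(\mathbf p^0)\le1$, so $\Phi(\mathbf p^0)\le1+\theta m\ln(\alpha W)$.

A buyer who wants good $j$ could spend her whole budget on it, so $\sum_iv_i(\mathbf p)\ge1/p_j$ for every $j$. Also, $\frac1{2mx}+\theta\ln x\ge-\theta\ln(4m)$ for all $x>0$. Therefore
$$\Phi(\mathbf p)\ge\frac12\sum_iv_i(\mathbf p)+\sum_j\Big(\frac1{2mp_j}+\theta\ln p_j\Big)\ge\frac12\sum_iv_i(\mathbf p)-\theta m\ln(4m).$$
The first two claims follow. It also follows that $p_j\ge1/V$ for all $j$. The upper bound on $\Phi(\mathbf p)$ then gives $\ln p_j\le1+m\ln(\alpha WV)$. $\square$

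The next lemma says that a buyer's marginal rate is stable at a fixed level of utility.

**Lemma 3.** *Suppose a cheapest bundle $\mathbf x$ for level $v$ at $\mathbf p$ is $\beta$-supported. Let $0<\delta<1$ and $(1-\delta)\mathbf p\le\mathbf q\le(1+\delta)\mathbf p$. Then the cheapest bundles for level $v$ at $\mathbf q$ are $\beta'$-supported for some $\beta'\in[(1-\delta)\beta,(1+\delta)\beta]$.*

*Proof.* Pieces whose rate at $\mathbf q$ is below $(1-\delta)\beta$ have rate below $\beta$ at $\mathbf p$. They are contained in $\mathbf x$, so together they give utility at most $v$. Pieces whose rate at $\mathbf q$ is at most $(1+\delta)\beta$ include all the pieces that $\mathbf x$ uses, so together they give utility at least $v$.

Hence the greedy rule at $\mathbf q$ buys all of the first set and nothing outside the second. Its bundle is supported by a $\beta'$ in the stated interval. Lemma 1(a) extends this to all cheapest bundles. $\square$

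### 3.2 The Algorithm

Let $\delta=\tau/(4V)$. Starting from $\mathbf p=\mathbf p^0$, repeat the following steps.

1. For each buyer, compute $v_i=v_i(\mathbf p)$ and a number $\beta_i$ that supports an optimal bundle.

2. Write $z_j=(q_j-p_j)/p_j$. Over the box $\|\mathbf z\|_\infty\le\delta$, find $\mathbf q$ maximizing
$$H(\mathbf q)=\sum_i\frac{e_i(\mathbf q,v_i)-w_i}{\beta_i}-\theta\sum_jz_j-\tau\|\mathbf z\|_1.$$

3. If $\|\mathbf z\|_\infty<\delta$, output $\mathbf q$.

4. Otherwise, round each $q_j$ up by a factor of at most $1+\tau\delta/(8m)$, keeping $O(\log(m/\tau\delta))$ significant bits. The result is the new $\mathbf p$.

Step 2 is a linear program by Lemma 1(c).

### 3.3 Proof of Theorem 1

Consider an iteration with $\Phi(\mathbf p)\le\Phi(\mathbf p^0)$, and let $\beta_i'$ be given by Lemma 3. Lemma 1(a) with $\mathbf y=\mathbf 0$, and Lemma 1(c), give
$$w_i/\beta_i\le v_i\qquad\text{and}\qquad|e_i(\mathbf q,v_i)-w_i|\le\delta w_i.\tag{2}$$

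**Lemma 4.** *If the iteration does not stop, then it decreases $\Phi$ by at least $\tau\delta/4$.*

*Proof.* Apply Lemma 1(a) at $\mathbf q$, with $\mathbf y$ an optimal bundle there. Using $|1/\beta_i'-1/\beta_i|\le2\delta/\beta_i$ and (2), we get
$$v_i(\mathbf q)-v_i\le\frac{w_i-e_i(\mathbf q,v_i)}{\beta_i'}\le\frac{w_i-e_i(\mathbf q,v_i)}{\beta_i}+2\delta^2v_i.$$
Since $\ln(q_j/p_j)\le z_j$, summing gives
$$\Phi(\mathbf q)-\Phi(\mathbf p)\le-H(\mathbf q)-\tau\|\mathbf z\|_1+2\delta^2V.$$
Here $H(\mathbf q)\ge H(\mathbf p)=0$ and $\|\mathbf z\|_1\ge\delta$, so the right side is at most $-\tau\delta/2$.

Rounding up does not increase any buyer's optimal utility. It increases $\theta\sum_j\ln q_j$ by at most $\tau\delta/4$. $\square$

By Lemmas 2 and 4, the algorithm stops after $O(V^2/\tau^2)$ iterations, and all its numbers have polynomial length. It remains to examine the output.

**Lemma 5.** *The output $\mathbf q$ is an $\epsilon$-approximate equilibrium for $\epsilon=\frac{\alpha-1}{\alpha+1}+2\tau$.*

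*Proof.* The maximizer is in the interior of the box, so $\mathbf 0$ is a supergradient of $H$ at $\mathbf q$. By Lemma 1(c), there are cheapest bundles $\mathbf y_i$ for the levels $v_i$ at $\mathbf q$ such that
$$\theta-\tau\le\sum_i\frac{p_j}{\beta_i}\,y_{i,j}\le\theta+\tau\qquad\text{for all }j.$$
If $y_{i,j}>0$, then applying (1) at $\mathbf p$ and at $\mathbf q$ gives
$$1\le\frac{p_j}{\beta_i}\le\alpha\,\frac{1+\delta}{1-\delta}.$$
Since $4\delta\le\tau/2$, we obtain
$$\frac\theta\alpha-\frac{3\tau}2\le\frac{(\theta-\tau)(1-2\delta)}{\alpha}\le\sum_iy_{i,j}\le\theta+\tau.$$

Use Lemma 1(b) to turn $\mathbf y_i$ into an optimal bundle $\mathbf a_i$ for budget $w_i$. By (2), this adds or removes goods worth at most $\delta w_i$. By (1), each of these goods has price at least $(1-\delta)\beta_i$. Hence $\|\mathbf a_i-\mathbf y_i\|_1\le2\delta v_i$, and the total change over all buyers is at most $2\delta V=\tau/2$.

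The demand for every good therefore lies in $[\theta/\alpha-2\tau,\ \theta+2\tau]$. Finally, $\theta=1+\frac{\alpha-1}{\alpha+1}$ and $\theta/\alpha=1-\frac{\alpha-1}{\alpha+1}$. $\square$

This completes the proof of Theorem 1.

## 4 Reduction from PURE-CIRCUIT

In this section we prove Theorem 2. The construction combines price regulation, as in [1], with inverter buyers in the style of [3]. All of it is confined to a narrow band of prices, so that the slopes stay close to one.

A PURE-CIRCUIT instance consists of nodes and gates, and each node is the output of exactly one gate. We must assign each node a value in $\{0,1,\bot\}$ so that all gates are satisfied.

- A NAND gate outputs 0 if both inputs are 1, and outputs 1 if some input is 0.
- A PURIFY gate has one input and two outputs. At least one output lies in $\{0,1\}$. If the input lies in $\{0,1\}$, then both outputs equal it.

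The problem is PPAD-complete, even when every node is the input of exactly one gate ([17]; see [4, Section 2.2]).

### 4.1 Setting up the Market

**Threshold gates.** We first pass to variables $y_v\in[0,1]$. Each variable $v$ has a set $I_v$ of one or two inputs and a threshold $T_v$, and must satisfy
$$\sum_{u\in I_v}y_u\le T_v-\tfrac16\implies y_v=1,\qquad\sum_{u\in I_v}y_u\ge T_v+\tfrac16\implies y_v=0.\tag{3}$$
A NAND gate uses threshold $3/2$. For a PURIFY gate, feed the input to two auxiliary variables with thresholds $1/3$ and $2/3$. Feed each of these to one output, with threshold $1/2$.

Read every value in $(0,1)$ as $\bot$. A solution of (3) then solves the instance. The only point to check is that one auxiliary variable of each PURIFY gate lies in $\{0,1\}$. The first does if the input is at least $1/2$, and the second does if the input is at most $1/2$.

Let $\nu$ be the number of variables. Each variable $v$ is an input of $c_v\le2$ others.

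**Goods and buyers.** Put $\eta=\min\{\alpha-1,1/10\}/5$ and $\rho=1+\eta$. Then $\epsilon=\eta/200$ and $\rho^4\le\alpha$.

There is a good $G_v$ for each variable, and there are $M=\lceil6\nu/\epsilon\rceil$ *reference goods*. Each buyer values all reference goods linearly, with a common slope. We write $[\rho^4,1;h]$ for the function with slope $\rho^4$ up to $h$ units and slope 1 thereafter.

1. One buyer has budget $M$ and wants only the reference goods, with slope 1.
2. The *floor buyer* of $v$ has budget 3. Her slope is 1 for $G_v$ and for the reference goods.
3. The *holder* of $v$ has budget 2. She values $G_v$ by $[\rho^4,1;1-\eta-c_v/3]$ and the reference goods with slope $\rho$.
4. The *gate buyer* of $v$ has budget $\eta+(|I_v|+\eta T_v)/3\le1$. She values each $G_u$, $u\in I_v$, by $[\rho^4,1;1/3]$. Her slope is $\rho^2$ for $G_v$ and $\rho$ for the reference goods.

The market is $\alpha$-bounded. The pieces of slope $\rho^4$ on each $G_v$ have total length $1-\eta$.

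### 4.2 Correctness of the Reduction

Let $\mathbf p$ be an $\epsilon$-approximate equilibrium. All prices are positive, because optimal bundles exist.

Every reference good is bought, so they all have the same price $P$. The money spent on them lies between $M$ and $M+6\nu\le(1+\epsilon)M$. Hence $|P-1|\le3\epsilon$.

**Lemma 6 (Price Regulation).** *For every $v$, we have $P\le p_v\le\rho P$.*

*Proof.* If $p_v<P$, then the floor buyer of $v$ demands more than $3/P>1+\epsilon$ units of $G_v$. If $p_v>\rho P$, then only pieces of slope $\rho^4$ are bought on $G_v$, so its demand is at most $1-\eta<1-\epsilon$. $\square$

Define $y_v=(p_v/P-1)/\eta\in[0,1]$. By Lemma 6, holders and gate buyers purchase their pieces of slope $\rho^4$ first, and never purchase their pieces of slope 1. Holders can afford their first pieces in full. After buying hers, the gate buyer of $v$ has
$$L_v=\eta+\frac\eta3\Big(T_v-\sum_{u\in I_v}y_u\Big)+\zeta_v,\qquad|\zeta_v|\le3\epsilon,$$
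left to spend. This is positive, because the term in parentheses is at least $-2/3$. So all pieces of slope $\rho^4$ are bought in full.

*Proof of Theorem 2.* We verify (3), using $\eta\le1/50$.

Suppose $\sum_uy_u\le T_v-1/6$. Then $L_v\ge1.04\eta>(\eta+\epsilon)\rho P$. If $p_v<\rho P$, the gate buyer spends all of $L_v$ on $G_v$, and its demand exceeds $(1-\eta)+(\eta+\epsilon)$. This is impossible, so $y_v=1$.

Suppose $\sum_uy_u\ge T_v+1/6$. Then $L_v\le0.96\eta<(\eta-\epsilon)P$. If $p_v>P$, the floor buyer purchases none of $G_v$, and its demand is less than $(1-\eta)+(\eta-\epsilon)$. This is impossible, so $y_v=0$. $\square$

## 5 A Linear Program for Sparse Markets

In this section we prove Theorem 3. Put
$$\theta=\frac{2N}{3N+1},\qquad\gamma=\frac\theta d,\qquad Z=\{2^h\gamma:0\le h\le\lfloor\log_2kd\rfloor+1\}.$$
Note that $\max Z>k\theta$. We will make the demand for every good lie in $[\theta/N,3\theta]$, which is the interval $[1-\epsilon,1+\epsilon]$. Throughout, we describe a bundle by the amount it takes from each piece.

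### 5.1 Setting up the Program

A *corner* of buyer $i$ is a set $C$ of finite pieces that contains an initial run, possibly empty, of the pieces of each good. Let $u_i(C)$ be the utility of buying all of $C$.

The set $\mathcal L_i$ of *levels* of buyer $i$ consists of the numbers
$$u_i(C)\qquad\text{and}\qquad u_i(C)+z\,s_\sigma.$$
Here $C$ is a corner, $z\in Z$, and $\sigma$ is the first piece outside $C$ of one of the goods. We have $|\mathcal L_i|\le N$.

For each buyer $i$ and each level $v\in\mathcal L_i$, introduce a variable $\mu_{i,v}\in[0,1]$ and a bundle $\mathbf g_{i,v}\ge\mathbf 0$. We solve the following program:
$$\begin{aligned}\text{maximize}\quad&\sum_{i,v}w_i\,\mu_{i,v}\\ \text{subject to}\quad&\sum_\sigma s_\sigma\,g_{i,v,\sigma}\ge\mu_{i,v}\,v&&\text{for all }i,v,\\ &g_{i,v,\sigma}\le\mu_{i,v}\,\ell_\sigma&&\text{for all }i,v\text{ and finite }\sigma,\\ &\text{the }\mathbf g_{i,v}\text{ use at most }\theta\text{ units of good }j\text{ in total}&&\text{for all }j.\end{aligned}$$
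The algorithm outputs the optimal dual multipliers $\mathbf p\ge\mathbf 0$ of the last constraints.

Fix an optimal primal solution, and put $\mathbf G_i=\sum_v\mathbf g_{i,v}$. By duality, each pair $(\mu_{i,v},\mathbf g_{i,v})$ maximizes $w_i\mu-\mathbf p\cdot\mathbf g$ subject to its own constraints. This has three consequences.

- If $e_i(\mathbf p,v)<w_i$, then $\mu_{i,v}=1$. If $e_i(\mathbf p,v)>w_i$, then $\mu_{i,v}=0$.
- If $\mu_{i,v}>0$, then $\mathbf g_{i,v}/\mu_{i,v}$ is a cheapest bundle for level $v$. If $\mu_{i,v}=0$, then $\mathbf p\cdot\mathbf g_{i,v}=0$.
- We have $\sum_iG_{i,j}\le\theta$ for every good $j$, with equality if $p_j>0$.

### 5.2 Two Lemmas

**Lemma 7.** *No infinite piece belongs to a good of price zero.*

*Proof.* Suppose buyer $i$ has such a piece. Then all her levels cost nothing, so $\mu_{i,v}=1$ for all of them.

Let $C$ consist of all her finite pieces, and let $\sigma$ be her steepest infinite piece. Reaching the level $u_i(C)+s_\sigma\max Z$ takes at least $\max Z>k\theta$ units. But she wants at most $k$ goods, and the program gives her at most $\theta$ units of each. $\square$

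So every buyer has an optimal bundle at $\mathbf p$. Moreover, $\mathbf g_{i,v}=\mathbf 0$ whenever $\mu_{i,v}=0$.

**Lemma 8.** *Every buyer $i$ has an optimal bundle $\mathbf a_i$, containing only wanted goods, such that*
$$G_{i,j}/N\le a_{i,j}\le2G_{i,j}+\gamma\qquad\text{for all }j.$$

*Proof.* Let $\beta>0$ be the rate of the last piece that the greedy rule touches with budget $w_i$. Let $S$ be the set of pieces of rate below $\beta$, and $T$ the set of pieces of rate $\beta$. Then $S$ is a corner, and $T$ has at most one piece from each good.

For some $U>0$, we obtain an optimal bundle by taking all of $S$ and *any* part of $T$ that has utility $U$. A level $v$ costs less than $w_i$ exactly when $v<u_i(S)+U$.

Let $v^*$ be the largest such level in $\mathcal L_i$, and let $\mathbf h=\mathbf g_{i,v^*}$. Then $\mu_{i,v^*}=1$ and $v^*\ge u_i(S)$. So $\mathbf h$ consists of all of $S$ and a part of $T$ with utility $U_h=v^*-u_i(S)$. Define
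$$b_\sigma=\min\{2h_\sigma+\gamma,\ \ell_\sigma\}\qquad\text{for }\sigma\in T.$$

*We claim that $\mathbf b$ has utility at least $U$.* Let $A=\{\sigma\in T:b_\sigma=\ell_\sigma\}$ and $U_A=\sum_{\sigma\in A}s_\sigma\ell_\sigma$. If $A=T$, the claim is clear. Otherwise, let $s^*$ be the largest slope in $T\setminus A$.

The part of $\mathbf h$ in $T\setminus A$ has utility at least $U_h-U_A$. Hence the utility of $\mathbf b$ is at least
$$U_A+2\max\{U_h-U_A,0\}+\gamma s^*.\tag{4}$$
Put $z^*=(U-U_A)/s^*$. If $z^*\le\gamma$, then (4) is at least $U$.

If $z^*>\gamma$, let $z$ be the largest element of $Z$ strictly below $z^*$. Since $S\cup A$ is a corner, $u_i(S)+U_A+zs^*$ belongs to $\mathcal L_i$. This level is below $u_i(S)+U$, so the choice of $v^*$ gives $U_h-U_A\ge zs^*$.

It follows that $\mathbf h$ contains at least $z$ units in $T\setminus A$, and so $z\le k\theta<\max Z$. Thus $2z\in Z$, which forces $2z\ge z^*$. Then (4) is at least $U_A+z^*s^*=U$, and the claim is proved.

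Now let $\mathbf f=\mathbf G_i/N$. Each nonzero $\mathbf g_{i,v}$ is $\mu_{i,v}$ times a cheapest bundle of cost at most $w_i$. Such a bundle lies within $S\cup T$, respects the lengths of the pieces, and takes utility at most $U$ from $T$. Since $\sum_v\mu_{i,v}\le N$, the same three properties hold for $\mathbf f$.

On $T$, therefore, $\mathbf f$ has utility at most $U$, while the coordinatewise maximum of $\mathbf f$ and $\mathbf b$ has utility at least $U$. Some point between the two has utility exactly $U$. Let $\mathbf a_i$ be this point together with all of $S$.

Then $\mathbf a_i$ is optimal and $\mathbf a_i\ge\mathbf f$. On $S$ it agrees with $\mathbf h\le\mathbf G_i$. On each piece $\sigma\in T$ it is at most $2G_{i,\sigma}+\gamma$. Since $T$ has at most one piece per good, the lemma follows. $\square$

### 5.3 Proof of Theorem 3

Sum Lemma 8 over the at most $d$ buyers who want good $j$. The demand for $j$ is at most $2\theta+d\gamma=3\theta$. If $p_j>0$, it is also at least $\theta/N$.

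If $p_j=0$ and the demand is below $\theta/N$, give the missing amount to any buyer. This costs her nothing, so her bundle stays optimal. The linear program has size polynomial in the input size and $N$. $\square$

## 6 Selling Half of the Value in Any Market

In this section we prove Theorem 4. Scale the money so that $W=1$, and put
$$B=2+\frac\tau2,\qquad\iota=\frac{\tau^2}{160},\qquad K=\lceil1/\iota\rceil.$$
Let $\mathbf p^0$ have all entries equal to $\tau/(4m)$, and let $\mathcal P=\{\mathbf q\ge\mathbf p^0:\|\mathbf q-\mathbf p^0\|_1=B\}$.

### 6.1 A Lottery over Budgets

For $\mathbf q\in\mathcal P$ and $c\in[K]$, let $\mathbf x_{i,c}(\mathbf q)$ be an optimal bundle of buyer $i$ for the budget $2w_ic/K$. Define
$$\mathbf F(\mathbf q)=\frac1K\sum_{i,c}\mathbf x_{i,c}(\mathbf q).$$
We have $\mathbf q\cdot\mathbf F(\mathbf q)=1+1/K\le1+\iota$. In particular, all entries of $\mathbf F(\mathbf q)$ lie in $[0,8m/\tau]$.

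Run the multiplicative weights algorithm [18] on the simplex $\mathcal P$, with reward vector $\mathbf F(\mathbf q^t)$ in step $t$. In time polynomial in the input size and $1/\tau$, it produces rational points $\mathbf q^1,\dots,\mathbf q^T\in\mathcal P$ such that
$$\frac1T\sum_t(\mathbf q-\mathbf q^t)\cdot\mathbf F(\mathbf q^t)\le\iota\qquad\text{for all }\mathbf q\in\mathcal P.$$

Let $\bar{\mathbf q}$ and $\bar{\mathbf F}$ be the averages of the $\mathbf q^t$ and the $\mathbf F(\mathbf q^t)$. Applying the inequality to $\bar{\mathbf q}$ and to the vertices of $\mathcal P$ gives
$$\bar{\mathbf q}\cdot\bar{\mathbf F}\le1+2\iota\qquad\text{and}\qquad\bar F_j\le\frac{1+2\iota}B\ \text{ for all }j.\tag{5}$$

Put $v_i=v_i(\bar{\mathbf q})$.

**Lemma 9.** *For every $\mathbf q\ge\bar{\mathbf q}$,*
$$\sum_i\big(e_i(\mathbf q,v_i)-w_i\big)\le\Big(1-\frac\tau{10}\Big)\|\mathbf q-\bar{\mathbf q}\|_1+4\iota.$$

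*Proof.* Let $U_i$ be the utility of $\mathbf x_{i,c}(\mathbf q^t)$, where $(t,c)$ is uniformly random.

Fix $t$ and a level $u$. If exactly $c$ of the $K$ bundles of buyer $i$ at $\mathbf q^t$ have utility at most $u$, then $e_i(\mathbf q^t,u)\ge2w_ic/K$. Averaging over $t$ and using the concavity of $e_i(\cdot,u)$, we get
$$e_i(\bar{\mathbf q},u)\ge2w_i\Pr[U_i\le u].\tag{6}$$

We use (6) twice. First, take $u$ to be an independent copy of $U_i$. This gives $\mathbb E\,e_i(\bar{\mathbf q},U_i)\ge w_i$. Second, take $u=v_i$. Since $e_i(\bar{\mathbf q},v_i)=w_i$, this gives $\Pr[U_i>v_i]\ge1/2$.

The bundle $\mathbf x_{i,c}(\mathbf q^t)$ reaches level $U_i$, so $\sum_i\mathbb E\,e_i(\mathbf q,U_i)\le\mathbf q\cdot\bar{\mathbf F}$. With (5) and the first consequence of (6), this yields
$$\sum_i\mathbb E\big[e_i(\mathbf q,U_i)-e_i(\bar{\mathbf q},U_i)\big]\le\frac{1+2\iota}B\,\|\mathbf q-\bar{\mathbf q}\|_1+2\iota.$$

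By Lemma 1(d) and the second consequence of (6), the left side is at least $\frac12\sum_i(e_i(\mathbf q,v_i)-w_i)$. The lemma follows because $2(1+2\iota)/B\le1-\tau/10$. $\square$

### 6.2 Proof of Theorem 4

By linear programming, find $\mathbf p$ maximizing
$$\sum_i\big(e_i(\mathbf q,v_i)-w_i\big)-\|\mathbf q-\bar{\mathbf q}\|_1\qquad\text{over }\mathbf q\ge\bar{\mathbf q}.$$
The objective is zero at $\bar{\mathbf q}$. By Lemma 9, a maximizer exists and satisfies $\|\mathbf p-\bar{\mathbf q}\|_1\le40\iota/\tau=\tau/4$. Therefore
$$\sum_jp_j\le\frac\tau4+B+\frac\tau4=2+\tau.$$

By optimality and Lemma 1(c), there are cheapest bundles $\mathbf y_i$ for the levels $v_i$ at $\mathbf p$ with $\sum_iy_{i,j}\le1$ for all $j$. Each $\mathbf y_i$ costs $e_i(\mathbf p,v_i)\ge e_i(\bar{\mathbf q},v_i)=w_i$. By Lemma 1(b), removing goods from $\mathbf y_i$ gives an optimal bundle $\mathbf a_i\le\mathbf y_i$ for the true budget. Hence no good is over-demanded. $\square$
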